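\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}
\def\Fraisse{Fra\"{\i}ss\'e}
\def\str#1{\mathbf{#1}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\out}{out}
\newcommand{\res}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Big Ramsey degrees of countable structures in countable hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the countable relational structures with infinitely many isolated vertices, in arbitrary languages, that have finite Ramsey degrees in some countable host. They are those in which the copies of each finite structure realise finitely many types over each finite set. It follows that a \Fraisse{} limit with disjoint amalgamation in all dimensions has finite big Ramsey degrees if and only if its automorphism group is Roelcke precompact. We also colour the random $\omega$-edge-labeled hypergraph so that each of its copies contains every countable coloured hypergraph with finitely many one-vertex types over each finite set.
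\end{abstract}

\section{Introduction}

All structures are relational and countable. The language is arbitrary, and its symbols have positive finite arities. The vertex set of $\str A$ is $A$, and $\Emb(\str A,\str H)$ is the set of embeddings $\str A\to\str H$. For finite $\str A$, the arrow $\str G\longrightarrow(\str H)^{\str A}_{k,d}$ means that for each $k$-colouring of $\Emb(\str A,\str G)$ some $f\in\Emb(\str H,\str G)$ leaves at most $d$ colours on $f\circ\Emb(\str A,\str H)$. We call $\str G$ a \emph{host} for $\str H$ if for each finite $\str A$ there is $d$ such that this arrow holds for all finite $k$. Thus $\str H$ has \emph{finite big Ramsey degrees} exactly when it is a host for itself.

Types are quantifier-free and record equalities. We say that a finite $\str A$ is \emph{of finite type in $\str H$} if, for each finite $F\subseteq H$, the embeddings $\str A\to\str H$, viewed as tuples, have finitely many types over $F$. If this holds for all finite $\str A$, then $\str H$ is \emph{of finite type}. For homogeneous $\str H$ this says that each open subgroup of $\Aut(\str H)$ has finitely many double cosets, that is, $\Aut(\str H)$ is Roelcke precompact~\cite{Tsankov}. A vertex is \emph{isolated} if it occurs in no tuple of any relation. Adding one isolated vertex to $\str A$ gives $\str A^\bullet$, and adding countably infinitely many to $\str H$ gives $\str H^+$.

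An \emph{$\omega$-edge-labeled $u$-uniform hypergraph} assigns a label $e(Z)\in\omega$ to each $u$-element set $Z$ of vertices. We regard it as a structure with one symmetric relation for each nonzero label. The \Fraisse{} limit of the finite ones is denoted by $\str R^u_\omega$.

Induced Ramsey theorems for countable graphs, with the host left free, go back to Erd\H os, Hajnal and P\'osa~\cite{EHP}. Big Ramsey degrees are known to be finite for the Rado graph~\cite{Sauer} and for the random $3$-uniform hypergraph~\cite{BCHKV}. Braunfeld, Chodounsk\'y, de Rancourt, Hubi\v cka, Kawach and Kone\v cn\'y~\cite{BCRHKK} proved finiteness for unrestricted structures with countably many unary relations and finitely many of each higher arity. Hu~\cite{Hu} obtained big Ramsey structures when every arity has finitely many relations. Hubi\v cka, Kone\v cn\'y, Todorcevic and Zucker~\cite{HKTZ} showed that pairs have infinite degree in $\str R^u_\omega$ for $u\geq2$, which completed the picture for unrestricted structures. Our main result extends this dichotomy to structures that need be neither homogeneous nor universal.

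\begin{theorem}\label{thm:main}
For each $n\geq1$ there is $d(n)$ such that the following holds for every countable $\str H$ and every $\str A$ with $n$ vertices.
\begin{enumerate}
\item If $\str A$ is of finite type in $\str H$, then some countable $\str G$ satisfies $\str G\longrightarrow(\str H)^{\str A}_{k,d(n)}$ for all finite $k$.
\item Otherwise, for every countable $\str G$ there is $\chi\colon\Emb(\str A^\bullet,\str G)\to\omega$ that takes all values on every copy of $\str H^+$ in $\str G$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:host}
The structure $\str H^+$ has a countable host if and only if $\str H$ is of finite type.
\end{corollary}

Indeed, the type over $F$ of a tuple in $\str H^+$ is determined by its equalities with $F$ and by the type over $F\cap H$ of its part in $H$. So $\str H^+$ is of finite type if $\str H$ is, and a disjoint union of structures given by part~1 is a host. The converse is part~2. Note that $\str H^+\cong\str H$ if $\str H$ has infinitely many isolated vertices.

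Some such assumption is needed. An infinite graph whose pairs have pairwise distinct labels is not of finite type. Yet $\str R^2_\omega$ is a host for it, because vertices have degree $1$ in $\str R^2_\omega$~\cite{HKTZ} and larger structures embed into this graph in at most two ways.

A \Fraisse{} class $\mathcal K$ has \emph{disjoint amalgamation in all dimensions} (cf.~\cite{Kruckman}) if for every finite $\str B$ whose proper substructures lie in $\mathcal K$, some member of $\mathcal K$ has the same vertex set and the same proper substructures as $\str B$.

\begin{theorem}\label{thm:amalg}
Let $\str H$ be the limit of a \Fraisse{} class with disjoint amalgamation in all dimensions. Then $\str H$ has finite big Ramsey degrees if and only if $\Aut(\str H)$ is Roelcke precompact.
\end{theorem}

This contains both halves of the characterisation of unrestricted structures. It also gives finite degrees with infinitely many relations of one arity. For example, let the vertices have sorts $i\in\omega$, and allow the labels $0,\dots,i+j$ between sorts $i$ and $j$.

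For $\str R^u_\omega$ the failure is much stronger than infinite degree. A \emph{pattern} is a countable $\omega$-edge-labeled $u$-uniform hypergraph whose finite sets of size at least $2$ are coloured by natural numbers. The type of a vertex $x$ over a finite set $F\not\ni x$ in a pattern records the labels and colours of the sets $T\cup\{x\}$ for $T\subseteq F$. A pattern is \emph{narrow} if its vertices have finitely many types over each finite set. Finite patterns are narrow, and so are all patterns with finitely many labels and colours.

\begin{theorem}\label{thm:patterns}
For every $u\geq2$ there is a colouring $c$ of the finite subsets of $\str R^u_\omega$ of size at least $2$ such that every narrow pattern embeds, preserving labels and colours, into every copy of $\str R^u_\omega$ in $\str R^u_\omega$.
\end{theorem}

Neither restriction can be dropped. Single vertices have degree $1$. Without narrowness we would obtain a monochromatic copy of $\str R^u_\omega$, which omits most patterns. In the language of~\cite{Zucker19}, the theorem shows that the flow of all $2$-colourings of these sets is a completion flow of $\Aut(\str R^u_\omega)$.

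Our results do not decide in general when a structure is its own host. In particular, we have not been able to settle the following.

\begin{problem}
Does every finitely bounded homogeneous structure in a binary language have finite big Ramsey degrees?
\end{problem}

The answer is positive under free amalgamation~\cite{Zucker22}, and negative if ternary relations are allowed~\cite{Hu}. For small Ramsey degrees the binary case is also asked in~\cite{BHK}.

\section{Trees with growing alphabets}\label{sec:trees}

Sections~\ref{sec:trees} and~\ref{sec:envelopes} prove part~1 of Theorem~\ref{thm:main}. We follow the scheme of valuation trees and envelopes from~\cite{BCHKV,BCRHKK}. The maps $\psi$ and the completion of envelopes are modelled on~\cite{BCRHKK,Hu}. We add two ingredients. The alphabets grow with the level, as in the compressed trees used for lower bounds in~\cite{HKTZ}. Moreover, only sets contained in copies of $\str A$ are represented by tree nodes. The remaining information, which may take infinitely many values over a finite set, is carried by functions to which no Ramsey theorem is applied.

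Fix $\str A$ with $n$ vertices, of finite type in $\str H$. We may assume that $\str A$ embeds into $\str H$. We may also assume that $H$ is infinite, since a finite $\str H$ can be replaced by $\str H^+$. Order $H$ in type $\omega$.

The \emph{label} of a nonempty set $S=\{s_1<\dots<s_j\}\subseteq H$ consists of all pairs $(R,(i_1,\dots,i_r))$ such that $\{i_1,\dots,i_r\}=\{1,\dots,j\}$ and $(s_{i_1},\dots,s_{i_r})\in R^{\str H}$. Countably many labels occur. Number them by natural numbers, giving the empty label the number $0$, and write $e(S)$ for the number of the label of $S$.

Call a subset of $H$ \emph{relevant} if it is contained in a copy of $\str A$. Nonempty relevant sets have finitely many labels, so we can fix $M\geq1$ bounding their numbers.

\begin{definition}[Letters and nodes]
For $m\in\omega$ let $U(m)$ be the set of functions from the nonempty subsets of $\{0,\dots,m-1\}$ to $\{0,\dots,M+m\}$. Put $T_{n+1}(m)=\emptyset$, and for $r=n,\dots,0$ put
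\[
\Sigma_r(m)=\{0,\dots,M+m\}\times\bigl(T_{r+1}(m)\sqcup U(m)\bigr),
\qquad T_r(m)=\prod_{i<m}\Sigma_r(i).
\]
Elements of $\Sigma_r(m)$ are \emph{letters} and elements of $T_r(m)$ are \emph{nodes}, both of \emph{level} $m$. Objects of different levels are regarded as distinct.
\end{definition}

Ordered by extension, $T_r=\bigcup_m T_r(m)$ is a finitely branching rooted tree without leaves. We write $|f|$ for the level of a node, $f\res i$ for its restriction to level $i$, and $f\wedge f'$ for the longest common restriction of two nodes. The zero function in $U(m)$ is denoted by $\mathbf 0$.

A letter $\sigma=(a,g)$ of level $m$ has a \emph{value} $\sigma[S]$ at each $S\subseteq\{0,\dots,m-1\}$. We put $\sigma[\emptyset]=a$. For $S\neq\emptyset$ we put $\sigma[S]=g(S)$ if $g\in U(m)$. If $g$ is a node, we put $\sigma[S]=g_i[S\setminus\{i\}]$, where $i=\max S$ and $g_i$ is the letter of $g$ at position $i$.

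\begin{definition}[The host]
The structure $\str G$ has vertex set $\bigcup_m\Sigma_0(m)$. Consider vertices $\sigma_1,\dots,\sigma_j$ of levels $m_1<\dots<m_j$. If $\sigma_j[\{m_1,\dots,m_{j-1}\}]$ is the number of a label of a $j$-element set, these vertices, in this order, receive the relations listed in that label. There are no other relations.
\end{definition}

A \emph{strong subtree} of $T_r$ of height $h\leq\omega$ with levels $\ell_0<\ell_1<\cdots$ is obtained as follows. Choose one node of level $\ell_0$, its root. Whenever $j+1<h$ and $y$ is a chosen node of level $\ell_j$, choose exactly one node of level $\ell_{j+1}$ extending each immediate successor of $y$ in $T_r$. A \emph{strong vector subtree} is a tuple $\str S=(S_1,\dots,S_n)$ of strong subtrees of $T_1,\dots,T_n$ with common levels. We use the following theorem, which holds for any finite sequence of finitely branching rooted trees without leaves.

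\begin{theorem}[Milliken~\cite{Milliken}]\label{thm:milliken}
For finite $h$ and every finite colouring of the strong vector subtrees of height $h$, there is an infinite strong vector subtree $\str S$ such that all those contained in $\str S$ have the same colour.
\end{theorem}

Let $\str S$ have height $h\leq\omega$ and levels $\ell_0<\ell_1<\cdots$. By recursion on $m<h$ we define a map $\psi=\psi_{\str S}$ sending objects of level $m$ to objects of level $\ell_m$.
\begin{itemize}
\item For $1\leq r\leq n$, the root of $T_r$ goes to the root of $S_r$. For $f\in T_r(m-1)$ and $\sigma\in\Sigma_r(m-1)$, the node $\psi(f^\frown\sigma)$ is the node of $S_r$ of level $\ell_m$ extending $\psi(f)^\frown\psi(\sigma)$.
\item For $g\in U(m)$, the function $\psi(g)\in U(\ell_m)$ takes the value $g(S)$ at $\ell[S]=\{\ell_i:i\in S\}$, and vanishes on all other sets.
\item For $0\leq r\leq n$ and $(a,g)\in\Sigma_r(m)$, put $\psi(a,g)=(a,\psi(g))$. This is a letter because $m\leq\ell_m$.
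\end{itemize}

\begin{lemma}\label{lem:psi}
The map $\psi$ is injective. For nodes $f,f'\in T_r$ in its domain we have
\[
\psi(f\res i)=\psi(f)\res\ell_i\quad(i\leq|f|),\qquad
\psi(f)_{\ell_i}=\psi(f_i)\quad(i<|f|),\qquad
|\psi(f)\wedge\psi(f')|=\ell_{|f\wedge f'|}.
\]
Moreover, $\psi$ embeds the substructure of $\str G$ on the levels below $h$ into $\str G$.
\end{lemma}

\begin{proof}
The first two identities follow from the definition. We prove injectivity and the third identity by induction on the level. If $f$ and $f'$ first differ at position $i$, then their images agree below $\ell_i$ and have the distinct letters $\psi(f_i)$ and $\psi(f'_i)$ at $\ell_i$. Comparable nodes are covered by the first identity. Injectivity on functions is clear, and injectivity on letters follows.

Induction on $|S|$, using the second identity, gives $\psi(\sigma)[\ell[S]]=\sigma[S]$. Since $\psi$ also preserves comparisons of levels, the last assertion follows.
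\end{proof}

\section{Envelopes of bounded height}\label{sec:envelopes}

We now embed $\str H$ into $\str G$ so that nodes never split at the level of a vertex of $H$. As in~\cite{BCRHKK}, this is arranged by auxiliary levels. We use one such level for each profile.

\begin{definition}[Profile]
Let $m\in H$ and $H_m=\{v\in H:v\leq m\}$. Let $W$ be a nonempty relevant set with $\min W>m$. The \emph{$m$-profile} of $W$ consists of the type over $H_m$ of the increasing enumeration of $W$, together with the family of all $Y\subseteq H_m$ such that $Y\cup W$ is relevant.
\end{definition}

Since $\str A$ is of finite type in $\str H$, there are finitely many $m$-profiles for each $m$. By leaving large enough gaps we can therefore identify $H$ with a subset of $\omega$, keeping its order, so that the following hold for every $m\in H$.
\begin{enumerate}
\item[(a)] Each $m$-profile $\pi$ has its own \emph{marker} $b(m,\pi)\in\omega\setminus H$, which is smaller than $m$ and larger than all earlier vertices of $H$.
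\item[(b)] We have $e(Y\cup W)\leq m$ whenever $\emptyset\neq Y\subseteq H_m$ and $W$ is relevant, possibly empty, with $\min W>m$.
\end{enumerate}
Here and below $\min\emptyset=\omega$.

For relevant $W$ of size $r$ and $i<\min W$ we define a letter $\sigma(W,i)\in\Sigma_r(i)$. For $W\neq\emptyset$ these letters form a node $\varphi(W)=(\sigma(W,i))_{i<\min W}$ of $T_r$. The definition is by downward recursion on $r$.
\begin{enumerate}
\item If $i\in H$ and $W\cup\{i\}$ is relevant, then $\sigma(W,i)=\bigl(e(W\cup\{i\}),\varphi(W\cup\{i\})\bigr)$.
\item If $i\in H$ and $W\cup\{i\}$ is not relevant, then $\sigma(W,i)=\bigl(e(W\cup\{i\}),g\bigr)$. Here $g\in U(i)$ satisfies $g(S)=e(S\cup\{i\}\cup W)$ for $S\subseteq H$, and $g(S)=0$ otherwise.
\item If $i\notin H$, then $\sigma(W,i)=(\varepsilon(W,i),\mathbf 0)$. Here $\varepsilon(W,i)=1$ if $W\neq\emptyset$ and $i=b(m,\pi)$, where $m<\min W$ and $\pi$ is the $m$-profile of $W$. Otherwise $\varepsilon(W,i)=0$.
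\end{enumerate}
By (b) these are letters. Induction on $|S|$ gives
\[
\sigma(W,i)[S]=e(S\cup\{i\}\cup W)\qquad\text{for }i\in H\text{ and }S\subseteq H\cap\{0,\dots,i-1\}.
\]
Hence $\theta(v)=\sigma(\emptyset,v)$ defines an embedding $\theta\colon\str H\to\str G$.

\begin{lemma}\label{lem:meets}
Let $W,W'$ be nonempty relevant sets of equal size. If $\varphi(W)$ and $\varphi(W')$ are incomparable, then $|\varphi(W)\wedge\varphi(W')|\notin H$.
\end{lemma}

\begin{proof}
We first show, by downward induction on $|W|$, that sets $W,W'$ with the same $m$-profile have the same letters at all positions $i\leq m$. They have the same $m'$-profile for each $m'\in H_m$, which settles the positions $i\notin H$.

Let $i\in H_m$. The sets $W\cup\{i\}$ and $W'\cup\{i\}$ have the same label, and either both are relevant or neither is. If neither is, the two letters agree by rule~2. If both are, they have the same $m'$-profile for each vertex $m'<i$. By induction their nodes then agree at all positions up to the last vertex below $i$, if there is one. At the remaining positions below $i$ both nodes have the letter $(0,\mathbf 0)$. So the two nodes are equal, and $\sigma(W,i)=\sigma(W',i)$.

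Now suppose that $\varphi(W)$ and $\varphi(W')$ first differ at $m\in H$. Both sets lie above $m$, and the two nodes agree at all markers $b(m,\pi)$. So $W$ and $W'$ have the same $m$-profile. Their letters at $m$ are then equal, a contradiction.
\end{proof}

Put $h=n+4^n$. Given $\alpha\in\Emb(\str A,\str H)$, let $X=\alpha[A]$ and
\[
\Lambda=X\cup\bigl\{|\varphi(W)\wedge\varphi(W')|:\ \emptyset\neq W,W'\subseteq X,\ |W|=|W'|\bigr\}.
\]
List $\Lambda$ as $\lambda_0<\lambda_1<\cdots$. It has at most $h$ elements, and $\Lambda\cap H=X$ by Lemma~\ref{lem:meets}. For $W\subseteq X$ and $\lambda_j<\min W$ define, again by downward recursion on $|W|$, the letter of level $j$
\[
\hat\sigma(W,j)=
\begin{cases}
\bigl(e(W\cup\{\lambda_j\}),\hat\varphi(W\cup\{\lambda_j\})\bigr)&\text{if }\lambda_j\in X,\\
(\varepsilon(W,\lambda_j),\mathbf 0)&\text{otherwise,}
\end{cases}
\]
where $\hat\varphi(W)=(\hat\sigma(W,j))_{\lambda_j<\min W}$ for $W\neq\emptyset$. These are letters because their first entries are at most $M$.

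\begin{definition}[Shape]
The \emph{shape} of $\alpha$ is the map $\gamma_\alpha\colon A\to G$ given by $\gamma_\alpha(a)=\hat\sigma(\emptyset,j)$, where $\lambda_j=\alpha(a)$.
\end{definition}

The labels occurring in $\gamma_\alpha$ are determined by $\str A$ and the order of $X$. Hence $\gamma_\alpha$ is determined by the map $a\mapsto j$ and by one bit for each subset of $A$ and each $j<h$. There are therefore at most
\[
d(n)=h^n\,2^{h2^n}
\]
shapes.

\begin{lemma}\label{lem:envelope}
For every infinite strong vector subtree $\str S$ and every $\alpha\in\Emb(\str A,\str H)$ there is a strong vector subtree $\str V$ of height $h$, contained in $\str S$, such that $\psi_{\str S}\circ\theta\circ\alpha=\psi_{\str V}\circ\gamma_\alpha$.
\end{lemma}

\begin{proof}
Let $\ell_0<\ell_1<\cdots$ be the levels of $\str S$. Put $\mu_j=\ell_{\lambda_j}$ for $j<|\Lambda|$, and continue with larger levels of $\str S$ up to $\mu_{h-1}$. For $1\leq r\leq n$ let
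\[
C_r=\{\psi_{\str S}(\varphi(W)):W\subseteq X,\ |W|=r\}.
\]
By Lemma~\ref{lem:psi}, the levels of members of $C_r$ and of their pairwise meets are among the $\mu_j$, and their restrictions to these levels lie in $S_r$.

In particular, all members of $C_r$ have the same restriction to level $\mu_0$. Take it as the root of $V_r$. Suppose that $y\in V_r$ has level $\mu_j$, that $j+1<h$, and that $y'$ is an immediate successor of $y$. If some members of $C_r$ extend $y'$, they have a common restriction to level $\mu_{j+1}$, and we put it into $V_r$. Otherwise we take any node of $S_r$ of level $\mu_{j+1}$ extending $y'$. This defines $\str V$, and $V_r$ contains all restrictions of members of $C_r$ to the levels $\mu_j$.

We prove by induction on $j<|\Lambda|$ that for all $W\subseteq X$,
\begin{align}
\psi_{\str V}(\hat\varphi(W)\res j)&=\psi_{\str S}(\varphi(W)\res\lambda_j)&&\text{if }W\neq\emptyset\text{ and }\lambda_j\leq\min W,\label{eq:nodes}\\
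\psi_{\str V}(\hat\sigma(W,j))&=\psi_{\str S}(\sigma(W,\lambda_j))&&\text{if }\lambda_j<\min W.\label{eq:letters}
\end{align}
For $j=0$, both sides of~\eqref{eq:nodes} are the root of $V_{|W|}$. Assume~\eqref{eq:nodes} for $j$. If $\lambda_j\in X$, then~\eqref{eq:letters} follows by applying~\eqref{eq:nodes} to the relevant set $W\cup\{\lambda_j\}$. Otherwise $\lambda_j\notin H$, and both sides of~\eqref{eq:letters} are the letter $(\varepsilon(W,\lambda_j),\mathbf 0)$ of level $\mu_j$.

Finally, the two sides of~\eqref{eq:nodes} for $j+1$ are nodes of $V_{|W|}$ of level $\mu_{j+1}$. By~\eqref{eq:nodes} and~\eqref{eq:letters} for $j$, they extend the same immediate successor of the same node of level $\mu_j$. So they are equal. The lemma is~\eqref{eq:letters} with $W=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Lemmas~\ref{lem:psi} and~\ref{lem:envelope} show that every shape is an embedding $\str A\to\str G$. Let $\chi$ be a finite colouring of $\Emb(\str A,\str G)$. Colour each strong vector subtree $\str V$ of height $h$ by the tuple $(\chi(\psi_{\str V}\circ\gamma))_\gamma$, indexed by all shapes. Let $\str S$ be given by Theorem~\ref{thm:milliken}, and put $f=\psi_{\str S}\circ\theta\in\Emb(\str H,\str G)$. By Lemma~\ref{lem:envelope}, $\chi(f\circ\alpha)$ depends only on $\gamma_\alpha$. It therefore takes at most $d(n)$ values.
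\end{proof}

\section{Persistent colourings from requests}

The lower bound in~\cite{HKTZ} rests on a tree in which a node has more successors than there are nodes on its level. Our colourings use a different count. Each finite tuple of parameters may decide the colours at just one vertex, so the tuples preceding a given one cannot block a long list of alternatives.

\begin{definition}[Requests]
A \emph{request} is a pair $(D,\tau)$, where $D\subseteq\omega$ is finite and $\tau$ assigns a natural number to each nonempty finite $T\subseteq\omega$ with $\max T\in D$. Let $\rho=((D_j,\tau_j))_{j\in\omega}$ be a sequence of requests. Recursively, the $j$-th request \emph{claims} the least element of $D_j$ not claimed by an earlier request, if there is one. For nonempty finite $T\subseteq\omega$ put $\out_\rho(T)=\tau_j(T)$ if the $j$-th request claims $\max T$. Put $\out_\rho(T)=0$ if $\max T$ is never claimed.
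\end{definition}

There are countably many requests. At most $b$ numbers are claimed before the $b$-th request, so:
\begin{equation}\label{eq:claim}
\text{if }|D_b|>b,\text{ then some }v\in D_b\text{ satisfies }\out_\rho(T)=\tau_b(T)\text{ for all }T\text{ with }\max T=v.
\end{equation}

\begin{proposition}\label{prop:lower}
Suppose that $\str H$ contains a tuple $\bar z$, tuples $\bar x_0,\bar x_1,\dots$ with pairwise distinct types over $\bar z$, and an infinite set $V$. Suppose also that $v\bar x_t$ is an embedding of one fixed finite $\str B$ for all $v\in V$ and $t\in\omega$. Then for every countable $\str G$ there is $\chi\colon\Emb(\str B,\str G)\to\omega$ that takes all values on every copy of $\str H$ in $\str G$.
\end{proposition}

\begin{proof}
We may assume that $G=\omega$. List all tuples in $G$ of the length of $\bar z$ as $\bar z_0,\bar z_1,\dots$. The types $\tp(\bar z\bar x_t)$ are pairwise distinct. So there is a map $\kappa$ from types to requests that attains every request on one of them. For $v\bar x\in\Emb(\str B,\str G)$ put
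\[
\chi(v\bar x)=\out_\rho(\{v\}),\qquad\text{where }\rho=\bigl(\kappa(\tp(\bar z_j\bar x))\bigr)_{j\in\omega}.
\]
Let $f\in\Emb(\str H,\str G)$ and $i\in\omega$, and let $f(\bar z)=\bar z_b$. Choose $D\subseteq f[V]$ of size $b+1$, and let $\tau$ be constantly $i$. Take $t$ with $\kappa(\tp(\bar z\bar x_t))=(D,\tau)$. This is the $b$-th request in the sequence of $f(\bar x_t)$. By~\eqref{eq:claim}, $\chi(vf(\bar x_t))=i$ for some $v\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
There are infinitely many embeddings $\str A\to\str H$ with pairwise distinct types over some finite tuple. Apply Proposition~\ref{prop:lower} to $\str H^+$, with $V=H^+\setminus H$ and $\str B=\str A^\bullet$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Take $\omega$ as the vertex set of $\str R^u_\omega$. List its $(u-1)$-element subsets as $Z_0,Z_1,\dots$, and fix a surjection $\kappa$ from labels onto requests. For a vertex $w$ let $\rho(w)$ be the sequence whose $j$-th term is $\kappa(e(Z_j\cup\{w\}))$ if $w\notin Z_j$, and the empty request otherwise. Put
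\[
c(T\cup\{w\})=\out_{\rho(w)}(T)\qquad\text{for }T\neq\emptyset\text{ and }w>\max T.
\]

Let $K$ be the vertex set of a copy of $\str R^u_\omega$. A \emph{condition} is a finite set $B\subseteq K$, its \emph{base}, with a function $q\colon\binom B{u-1}\to\omega$. A vertex $w\in K$ \emph{realises} it if $w$ lies above $B$ and $e(Z\cup\{w\})=q(Z)$ for all $Z\in\binom B{u-1}$. Conditions are extended by enlarging the base and the function. A set $X\subseteq K$ is \emph{dense in $q$} if every extension of $q$ is realised in $X$. Such a set is infinite, and by the extension property $K$ is dense in every condition. We use the following fact.
\begin{quote}
$(*)$ If $X$ is dense in $q$, and the elements of $X$ realising $q$ are covered by finitely many sets, then one of these sets is dense in an extension of $q$.
\end{quote}
Otherwise we could extend $q$ successively to avoid each of the sets, and the final condition would not be realised in $X$.

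Let $p_1,p_2,\dots$ enumerate a narrow pattern. We choose $v_1<v_2<\cdots$ in $K$ so that each $p_i\mapsto v_i$, $i\leq n$, preserves labels and colours. For a type $t$ of a later vertex of the pattern over $p_1,\dots,p_n$, let $X_t$ be the set of $w\in K$ above $v_1,\dots,v_n$ that have type $t$ over them. We maintain that each such $X_t$ is dense in a condition $q_t$ whose base contains $v_1,\dots,v_n$. For $n=0$ this holds with the empty condition.

Suppose that $v_1,\dots,v_n$ have been chosen. Let $t_0$ be the type of $p_{n+1}$ over $p_1,\dots,p_n$. Let $s_1,\dots,s_m$ be the types over $p_1,\dots,p_{n+1}$ of the vertices after $p_{n+1}$. Choose $Z_b\subseteq K$ lying above the bases of the finitely many $q_t$. Then choose $mb+1$ \emph{candidates} in $X_{t_0}$, all above $Z_b$.

For a candidate $v$ and $s\in\{s_1,\dots,s_m\}$, let $X_{s,v}$ be the set of $w\in K$ above $v$ that have type $s$ over $v_1,\dots,v_n,v$. Call $v$ \emph{bad for $s$} if $X_{s,v}$ is dense in no condition whose base contains $v_1,\dots,v_n,v$. We show that at most $b$ candidates are bad for $s$.

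Let $D$ be any set of $b+1$ candidates, and let $t$ be the restriction of $s$ to $p_1,\dots,p_n$. Choose a request $(D,\tau)$ such that, for $v\in D$ and $T\subseteq\{v_1,\dots,v_n\}$, the value $\tau(T\cup\{v\})$ is the colour that $s$ prescribes when $v$ plays the role of $p_{n+1}$. Extend $q_t$ to a condition $q$ by adding $Z_b\cup D$ to its base, so that:
\begin{itemize}
\item $\kappa(q(Z_b))=(D,\tau)$;
\item for $v\in D$ and each $(u-2)$-element set $Y\subseteq\{v_1,\dots,v_n\}$, the value $q(Y\cup\{v\})$ is the label prescribed by $s$.
\end{itemize}
These requirements concern distinct sets, none of which is contained in the base of $q_t$. So $q$ exists.

If $w\in X_t$ realises $q$, then the $b$-th term of $\rho(w)$ is $(D,\tau)$. By~\eqref{eq:claim} there is $v\in D$ such that $c(T\cup\{v,w\})=\tau(T\cup\{v\})$ for all $T\subseteq\{v_1,\dots,v_n\}$. The labels involving $v$ are correct by the choice of $q$, and the remaining labels and colours are correct because $w\in X_t$. Hence $w\in X_{s,v}$. By $(*)$, some $v\in D$ is not bad for $s$.

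Thus at most $mb$ candidates are bad for some $s_i$. Take any other candidate as $v_{n+1}$. It has the required labels and colours because it lies in $X_{t_0}$, and the density requirement holds for $n+1$.
\end{proof}

\section{Structures that are their own hosts}

\begin{proof}[Proof of Theorem~\ref{thm:amalg}]
Let $\mathcal K$ be the age of $\str H$. Every countable structure $\str G$ can be \emph{repaired}: there is $\str G'$ on the same vertex set, with age contained in $\mathcal K$, which agrees with $\str G$ on every finite set that induces a member of $\mathcal K$ in $\str G$.

To see this, proceed by induction on the size of a finite set $S\subseteq G$, deciding the relations on the tuples whose set of entries is exactly $S$. If $S$ induces a member of $\mathcal K$ in $\str G$, then so do all its subsets, and we change nothing. Otherwise its proper subsets already induce members of $\mathcal K$, and the amalgamation property supplies the remaining relations. By universality, $\str G'$ embeds into $\str H$.

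Suppose that $\Aut(\str H)$ is Roelcke precompact, so that $\str H$ is of finite type. For $\str A\in\mathcal K$ take $\str G$ from part~1 of Theorem~\ref{thm:main}. Every embedding of $\str A$ or of $\str H$ into $\str G$ is also an embedding into $\str G'$. Hence $\str G'\longrightarrow(\str H)^{\str A}_{k,d(|A|)}$ for all $k$. Since $\str G'$ embeds into $\str H$, the same arrow holds with $\str H$ in place of $\str G'$.

Conversely, suppose that $\str H$ is not of finite type. Take embeddings $\bar x_0,\bar x_1,\dots$ of one finite structure with pairwise distinct types over a finite tuple $\bar z$. Pass to a subsequence in which each coordinate is constant or injective, move the constant coordinates into $\bar z$, and thin out again. We may then assume that the $\bar x_t$ are nonempty and disjoint from each other and from $\bar z$.

Let $\str B\in\mathcal K$ be a one-vertex extension of the structure enumerated by $\bar x_0$. To the substructure of $\str H$ on $\bar z$ and all the $\bar x_t$, add an infinite set $V$ of new vertices. Make each $v\bar x_t$, for $v\in V$, an embedding of $\str B$, and add no other relations. This is consistent because the $\bar x_t$ are disjoint.

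Repairing this structure changes none of the tuples $\bar z\bar x_t$ and $v\bar x_t$, and the result embeds into $\str H$. Proposition~\ref{prop:lower} with $\str G=\str H$ now shows that $\str B$ has infinite big Ramsey degree.
\end{proof}

\end{document}
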